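\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pinf}{\mathbb P_{\infty}}
\newcommand{\Einf}{\mathbb E_{\infty}}
\newcommand{\E}{\mathbb E}
\newcommand{\ARL}{\operatorname{ARL}}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\JP}{J_{\sf P}}
\newcommand{\VP}{V_{\sf P}}

\title{\bfseries Pollak's Minimax Value at a Finite False-Alarm Level:\\ A Short Proof by Restarting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tajer recently proved that Pollak's minimax change detection problem has an optimal randomized rule at every finite false-alarm level $\gamma$, and that its value is the least risk at which a linear-programming frontier reaches $\gamma$. The main work in that proof is to keep the average run length from being lost in a limit. This is done through a change of measure and a tail estimate that is uniform over all rules of bounded risk. This paper gives a short, self-contained proof that uses neither. Any rule with average run length above $g$ can be \emph{restarted} at a suitable time so that its risk does not increase and all its truncated mean run lengths are at least those of a geometric variable with mean $g$. These inequalities are closed linear constraints, so an optimizer is obtained by intersecting nested convex sets in a Hilbert space. No likelihood ratio appears, and the theorem extends to arbitrary pre- and post-change laws. The argument also gives the model-free bound $\gamma(1-1/\gamma)^N$ on the error of truncating the linear program.
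\end{abstract}

\section{Introduction}

In quickest change detection, an observer watches a sequence whose law changes at an unknown time. The aim is to raise an alarm soon after the change while keeping the average run length (ARL) to false alarm at or above a level $\gamma$. Lorden \cite{lorden} measures delay at the worst change time and the worst past, and for that criterion the CuSum rule is exactly optimal \cite{moustakides}. Pollak \cite{pollak} takes the worst change time but averages over the past, given that no alarm has yet been raised. This paper concerns Pollak's criterion at a fixed finite $\gamma$.

\medskip\noindent\textbf{Existing literature.}
Pollak \cite{pollak} proved that the Shiryaev--Roberts rule with a quasi-stationary initial state is within $o(1)$ of the minimax value as $\gamma\to\infty$. Polunchenko and Tartakovsky \cite{pt} gave a model in which this rule is not exactly minimax and a deterministic head start is. The general result for finite $\gamma$ is due to Tajer \cite[Theorem~4.11]{tajer}. For mutually absolutely continuous laws on a standard Borel space, it identifies the minimax value with the least $r$ for which $\Gamma(r)\ge\gamma$, where $\Gamma(r)$ is the supremum of the ARL over rules whose conditional delays are at most $r$. It also provides a minimax rule with ARL exactly $\gamma$ and positive survival probability at every time.

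The proof in \cite{tajer} is the only one we know. Its central obstacle is that the ARL is an infinite sum, which can drop in a limit. To exclude this, the proof transfers stopping probabilities from the post-change law to the pre-change law over blocks of observations. It then derives a geometric tail bound for every rule of bounded risk and deduces that the ARL is weak-* continuous on such rules. Two subsequence extractions follow, one to attain $\Gamma(r)$ and one to attain the least $r$. This raises a question: \textbf{does the existence of a minimax rule require any comparison of the two laws?} We show that it does not.

\medskip\noindent\textbf{Approach by restarting.}
We do not need to control every rule of bounded risk, because we are free to choose convenient ones. Given a rule and a time $k$, simulate $k$ pre-change observations conditioned on no alarm, and then continue on the real data. The conditional delays of the new rule are among those of the old one, so the risk does not increase. If the old rule $T$ has ARL above $g$, we take $k$ to minimize
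\[
\Einf[T\wedge k]+g\,\Pinf(T>k).
\]
This is the ARL that results if the run remaining after time $k$ is replaced by one of mean $g$. Minimality of $k$ says that the restarted rule $T'$ satisfies
\begin{equation}\label{eq:horizon}
\Einf[T'\wedge n]\ge g\,\Pinf(T'\le n),\qquad n\ge0.
\end{equation}
Together these inequalities force an ARL of at least $g$. Each of them involves only a finite horizon, and so it passes to limits.

The ingredients of this step have precedents. Starting from the pre-change law conditioned on survival is the idea behind Pollak's initialization \cite{pollak}. Lai \cite[proof of Theorem~1]{lai} uses the ARL constraint to find a time after which a false alarm is conditionally unlikely in a window of one given length; we need a time that serves all lengths at once. Starting at an extremum of partial sums is the device of the rising sun lemma \cite{riesz} and the cycle lemma \cite{dm}. The inequalities \eqref{eq:horizon} occur in Ramdas's description of the run-length laws of e-detectors \cite{ramdas}. The comparison with a geometric law that we draw from them is the standard one for lifetimes that are new better than used in expectation \cite{mo}. Our observation is that \eqref{eq:horizon} can be imposed at no cost in Pollak risk, and that this settles the existence problem.

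\medskip\noindent\textbf{Contributions.}
The restart has three consequences.

\emph{1. A shorter proof.} One elementary lemma replaces the probability transfer, the block contraction and the continuity of the ARL in \cite[Lemmas~4.4 and~4.5, Theorem~4.6]{tajer}. A single limit is taken, and it rests only on the parallelogram law. We keep from \cite{tajer} the survival-process formulation, the immediate lower bound and the geometric completion of a bounded rule. All three are proved here.

\emph{2. No assumptions on the model.} The theorem holds for any two probability measures on any measurable space.

\emph{3. A model-free truncation bound.} The error of the finite-horizon approximation is bounded in terms of $\gamma$ and the horizon alone.

\medskip
Sections~\ref{sec:model} and~\ref{sec:survival} set up the problem. Section~\ref{sec:fixed} presents the restart and the minimax theorem, Section~\ref{sec:trunc} treats truncation, and Section~\ref{sec:concl} concludes. The complete proof of the theorem is in Appendices~\ref{app:rep}--\ref{app:main}.

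\section{Model and Notation}\label{sec:model}

Let $P_\infty$ and $P_0$ be arbitrary probability measures on a measurable space $(\mathsf X,\mathcal X)$. Under $\mathbb P_\nu$, for $\nu\in\{0,1,\ldots,\infty\}$, the observations $X_1,X_2,\ldots$ are independent, and $X_n$ has law $P_\infty$ for $n\le\nu$ and law $P_0$ for $n>\nu$. Randomization is supplied by i.i.d.\ uniform variables $U_0,U_1,\ldots$ on $(0,1)$, independent of the observations. All these variables are coordinates of a product space. A \emph{rule} is a stopping time $T\in\{1,2,\ldots,\infty\}$ of the filtration $\sigma(U_0,X_1,U_1,\ldots,X_n,U_n)$.

\begin{definition}[Pollak risk]
A rule $T$ is \emph{admissible} if $\Pinf(T>n)>0$ for all finite $n$. Its risk is then
\begin{equation}\label{eq:risk}
\JP(T):=\sup_{0\le\nu<\infty}\E_\nu[T-\nu\mid T>\nu]
=\sup_{0\le\nu<\infty}\frac{\sum_{n\ge\nu}\mathbb P_\nu(T>n)}{\Pinf(T>\nu)}\ge1 .
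\end{equation}
As in \cite{tajer}, all other rules have $\JP(T):=\infty$. The minimax value at level $\gamma>1$ is
\[
\VP(\gamma):=\inf\{\JP(T):\Einf[T]\ge\gamma\}.
\]
\end{definition}

\section{Survival-Process Representation}\label{sec:survival}

Following \cite{tajer}, we record a rule by the probability that it is still running, given the data so far.

\begin{definition}[Survival process]
The set $\mathcal Y$ consists of the sequences $\by=(y_n)_{n\ge0}$ of measurable functions $y_n:\mathsf X^n\to\mathbb R$ with
\begin{equation}\label{eq:order}
y_0=1,\qquad 0\le y_n(x_{1:n})\le y_{n-1}(x_{1:n-1}),\quad n\ge1 .
\end{equation}
Abbreviating $y_n(X_{1:n})$ to $y_n$ inside expectations, we put
\[
q_n(\by):=\Einf[y_n],\qquad
A_\nu(\by):=\sum_{n\ge\nu}\E_\nu[y_n],\qquad
\ARL_N(\by):=\sum_{n=0}^{N-1}q_n(\by),
\]
and $\ARL(\by):=\sum_{n\ge0}q_n(\by)\in[1,\infty]$.
\end{definition}

The sequence $q_n(\by)$ is nonincreasing, and $\E_\nu[y_\nu]=q_\nu(\by)$. Suppose that \eqref{eq:order} holds only $\mu^n$-almost everywhere, for a probability measure $\mu$ dominating both laws. Replacing $y_n$ successively by $\min\{y_n^+,y_{n-1}\}$ changes it only on a null set and makes \eqref{eq:order} hold everywhere. Hence the almost-everywhere convention of \cite{tajer} leads to the same optimization problems.

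\begin{lemma}[Rules and survival processes]\label{lem:rep}
For every rule $T$ there is a $\by\in\mathcal Y$, and for every $\by\in\mathcal Y$ there is a rule $T$, such that $\mathbb P_\nu(T>n)=\E_\nu[y_n]$ for all $n\ge0$ and $0\le\nu\le\infty$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rep}.
\end{proof}

For such a pair, $\Einf[T]=\ARL(\by)$, and the ratios in \eqref{eq:risk} are $A_\nu(\by)/q_\nu(\by)$.

\section{Fixed-Risk Reformulation}\label{sec:fixed}

\subsection{The Frontier and Its First Crossing}

Clearing the denominators in \eqref{eq:risk} turns a bound on the risk into linear constraints.

\begin{definition}[Pollak variational frontier \cite{tajer}]
For $r\ge1$ and $\gamma>1$, let
\begin{align*}
\mathcal F_{\le r}&:=\{\by\in\mathcal Y: A_\nu(\by)\le r\,q_\nu(\by)\text{ for all }0\le\nu<\infty\},\\
\Gamma(r)&:=\sup\{\ARL(\by):\by\in\mathcal F_{\le r}\},\\
r_\gamma&:=\inf\{r\in[1,\gamma]:\Gamma(r)\ge\gamma\}.
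\end{align*}
\end{definition}

The process $y_n=(1-1/\gamma)^n$ lies in $\mathcal F_{\le\gamma}$ and has ARL $\gamma$, so the last set is nonempty. Since $\Gamma$ is nondecreasing,
\begin{equation}\label{eq:above}
\Gamma(r)\ge\gamma\qquad\text{for all } r>r_\gamma .
\end{equation}
We allow $\Gamma(r)=\infty$, and we never need the supremum to be attained for $r>r_\gamma$.

\subsection{Reaching the Crossing via Restarting}

We want to let $r$ decrease to $r_\gamma$ in \eqref{eq:above}. The condition $\ARL(\by)\ge\gamma$ is badly suited to this, since it does not say how late the run length is accumulated. We replace it by a lower bound at every horizon. For $g>1$, let
\[
c_N(g):=\sum_{n=0}^{N-1}(1-1/g)^n=g-g(1-1/g)^N .
\]
This is the mean of $G\wedge N$ for a geometric variable $G$ of mean $g$. It is continuous and nondecreasing in $g$, and it tends to $g$ as $N\to\infty$.

\begin{lemma}[Restart]\label{lem:restart}
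If $\Gamma(r)>g>1$, then some $\bz\in\mathcal F_{\le r}$ satisfies $\ARL_N(\bz)\ge c_N(g)$ for all $N\ge0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:restart}.
\end{proof}

The processes with this property form a closed convex set, which shrinks as $r$ decreases and $g$ increases. We can therefore send $r$ to $r_\gamma$ and $g$ to $\gamma$ at the same time.

\begin{lemma}[A process at the crossing]\label{lem:cross}
For every $\gamma>1$, some $\by\in\mathcal F_{\le r_\gamma}$ satisfies $\ARL_N(\by)\ge c_N(\gamma)$ for all $N\ge0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cross}.
\end{proof}

\subsection{Exact Minimax Characterization}

The process in Lemma~\ref{lem:cross} has ARL at least $\gamma$. If it dies out at a finite time, we spread its last coordinate over a geometric tail. Multiplying the $n$th coordinate by $\theta^n$, for a suitable $\theta$, then makes the ARL equal to $\gamma$. This gives \cite[Theorem~4.11]{tajer} with no hypotheses on the model.

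\begin{theorem}[Exact Pollak minimax characterization]\label{thm:main}
For all $P_\infty$, $P_0$ and $\gamma>1$,
\[
\VP(\gamma)=r_\gamma=\min\{r\in[1,\gamma]:\Gamma(r)\ge\gamma\}.
\]
Moreover, there is a rule $T_\gamma^\star$ with
\[
\Einf[T_\gamma^\star]=\gamma,\qquad \JP(T_\gamma^\star)=\VP(\gamma),\qquad \Pinf(T_\gamma^\star>n)>0\quad\text{for all } n\ge0 .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
The uniform tail bound of \cite{tajer} is false in this generality. If $P_\infty$ is the point mass at $0$ and $P_0$ is uniform on $\{0,1\}$, then stopping at the first $1$ has risk $2$ and infinite ARL.
\end{remark}

\section{Truncated Approximation of the Frontier}\label{sec:trunc}

The tail bound is used a second time in \cite{tajer}, to control finite-horizon approximations. Lemma~\ref{lem:cross} also gives such control. Let $\Gamma_N(r)$ be the supremum of $\ARL(\by)$ over those $\by\in\mathcal F_{\le r}$ with $y_n=0$ for $n\ge N$, and let $r_{\gamma,N}:=\inf\{r\ge1:\Gamma_N(r)\ge\gamma\}$.

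\begin{corollary}[Model-free truncation bound]\label{cor:trunc}
If $\gamma>1$ and $\gamma(1-1/\gamma)^N\le1$, then
\[
0\le r_{\gamma,N+1}-\VP(\gamma)\le\gamma(1-1/\gamma)^N .
\]
\end{corollary}
\begin{proof}
See Appendix~\ref{app:trunc}.
\end{proof}

For $\gamma=5$, truncation order $29$ thus gives an error below $10^{-2}$ in every model. The order obtained in \cite[Section~5]{tajer} for the same accuracy, for a Gaussian mean shift of $0.5$, is $1376$.

\section{Conclusions}\label{sec:concl}

The existence of an exact Pollak minimax rule follows from the fact that the fixed-risk class is closed under restarting. A well-chosen restart converts the ARL constraint into finite-horizon constraints, after which no tail estimate is needed. The proof uses the i.i.d.\ structure of the model but no relation between the two laws.

\appendix

\section{Proof of Lemma~\ref{lem:rep}}\label{app:rep}

Given $T$, the indicator of $\{T>n\}$ is a measurable function of $(X_{1:n},U_{0:n})$. Integrate out $U_{0:n}$ and call the result $y_n$. The events decrease in $n$ and $T\ge1$, so \eqref{eq:order} holds. Given $\by$, let $T:=\inf\{n\ge1:y_n(X_{1:n})\le U_0\}$, so that $\{T>n\}=\{U_0<y_n(X_{1:n})\}$. In both cases Fubini's theorem gives $\mathbb P_\nu(T>n)=\E_\nu[y_n]$. \qed

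\section{Proof of Lemma~\ref{lem:restart}}\label{app:restart}

Choose $\by\in\mathcal F_{\le r}$ with $g<\ARL(\by)\le\infty$, and set
\[
f(n):=\ARL_n(\by)+g\,q_n(\by),\qquad n\ge0 .
\]
We have $f(0)=g$, and $f(n)\ge\ARL_n(\by)>g$ for large $n$. Hence $f$ attains its minimum at some $k$. Also $q_k(\by)>0$, since otherwise $f(k)=\ARL(\by)>f(0)$. Define the restarted process $\bz\in\mathcal Y$ by
\[
z_n(x_{1:n}):=\frac1{q_k(\by)}\int y_{k+n}(x'_{1:k},x_{1:n})\,P_\infty^k(\mathrm dx'_{1:k}),
\]
with $\bz=\by$ if $k=0$. By Fubini's theorem, $\E_\nu[z_n]=\E_{k+\nu}[y_{k+n}]/q_k(\by)$. Therefore
\[
q_\nu(\bz)=\frac{q_{k+\nu}(\by)}{q_k(\by)},\qquad
A_\nu(\bz)=\frac{A_{k+\nu}(\by)}{q_k(\by)},
\]
and so $\bz\in\mathcal F_{\le r}$. Put $d_n:=g-\ARL_n(\bz)$. By the choice of $k$,
\[
g\,q_n(\bz)-d_n=\frac{f(k+n)-f(k)}{q_k(\by)}\ge0 .
\]
Thus $d_{n+1}=d_n-q_n(\bz)\le(1-1/g)\,d_n$. Since $d_0=g$, it follows that $d_N\le g(1-1/g)^N$, which is the claim. \qed

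\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}

In place of the compactness of randomized stopping times \cite{bc}, we use a textbook fact: nonempty bounded closed convex sets $K_1\supseteq K_2\supseteq\cdots$ in a Hilbert space have a common point. Indeed, let $v_j$ be the point of least norm in $K_j$. The norms $\|v_j\|$ increase to a finite limit. For $i\le j$ the midpoint of $v_i$ and $v_j$ lies in $K_i$, so the parallelogram law gives $\|v_j-v_i\|^2\le2\|v_j\|^2-2\|v_i\|^2$. Hence $v_j$ converges, and its limit lies in every $K_i$.

Let $\mu:=(P_\infty+P_0)/2$, and take the Hilbert space of sequences $y_n\in L^2(\mu^n)$ with finite norm $\|\by\|^2:=\sum_n2^{-n}\int y_n^2\,\mathrm d\mu^n$. In this space $\mathcal Y$ is the set on which \eqref{eq:order} holds almost everywhere, so it is bounded, closed and convex. The law of $X_{1:n}$ under any $\mathbb P_\nu$ is at most $2^n\mu^n$, so each map $\by\mapsto\E_\nu[y_n]$ is a continuous linear functional.

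Choose numbers $g_j\in(1,\gamma)$ increasing to $\gamma$. Let $K_j$ be the set of $\by\in\mathcal Y$ such that
\begin{equation}\label{eq:Kj}
\sum_{n=\nu}^{N}\E_\nu[y_n]\le\Bigl(r_\gamma+\frac1j\Bigr)q_\nu(\by)
\quad\text{and}\quad
\ARL_N(\by)\ge c_N(g_j),\qquad 0\le\nu\le N<\infty .
\end{equation}
Each inequality defines a closed half-space, so $K_j$ is bounded, closed and convex. The sets decrease with $j$. They are nonempty by Lemma~\ref{lem:restart}, because $\Gamma(r_\gamma+1/j)\ge\gamma>g_j$ by \eqref{eq:above}. Let $\by$ be a common point, and let $j\to\infty$ in \eqref{eq:Kj}. The second inequality gives $\ARL_N(\by)\ge c_N(\gamma)$. The first, on letting $N\to\infty$ as well, gives $\by\in\mathcal F_{\le r_\gamma}$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $r:=r_\gamma$, and take $\by\in\mathcal F_{\le r}$ from Lemma~\ref{lem:cross}. Letting $N\to\infty$ in that lemma gives $\ARL(\by)\ge\gamma$. Hence $\Gamma(r)\ge\gamma$, and the infimum defining $r_\gamma$ is a minimum. Taking $N=2$ gives $q_1(\by)\ge1-1/\gamma>0$.

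\subsection{Lower bound}

Suppose that a rule has $\Einf[T]\ge\gamma$ and $s:=\JP(T)<r$. By Lemma~\ref{lem:rep}, its survival process lies in $\mathcal F_{\le s}$ and has ARL at least $\gamma$. Then $\Gamma(s)\ge\gamma$ with $1\le s<r_\gamma$, which is impossible. Thus $\VP(\gamma)\ge r$.

\subsection{Positive survival}

We find $\bz\in\mathcal F_{\le r}$ with $\ARL(\bz)\ge\gamma$ and $q_n(\bz)>0$ for all $n$. If every $q_n(\by)$ is positive, take $\bz=\by$. Otherwise let $\ell\ge1$ be the last index with $q_\ell(\by)>0$.

If $r>1$, we use the geometric completion of \cite{tajer}, in the form
\[
z_n:=y_n\quad(n<\ell),\qquad z_n:=\frac1r\Bigl(1-\frac1r\Bigr)^{n-\ell}y_\ell\quad(n\ge\ell).
\]
Then $\bz\in\mathcal Y$, every $q_n(\bz)$ is positive, and pointwise
\[
\sum_{n\ge\ell}z_n=y_\ell,\qquad \sum_{n\ge\nu}z_n=r z_\nu\quad(\nu\ge\ell).
\]
The first identity gives $\ARL(\bz)=\ARL(\by)$. It also gives $A_\nu(\bz)\le A_\nu(\by)\le r\,q_\nu(\by)=r\,q_\nu(\bz)$ for $\nu<\ell$. The second gives $A_\nu(\bz)=r\,q_\nu(\bz)$ for $\nu\ge\ell$.

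If $r=1$, then $1+\E_0[y_1]\le A_0(\by)\le1$, so $\E_0[y_1]=0$. (For the equivalent laws of \cite{tajer} this contradicts $q_1(\by)>0$, and the case does not arise.) Take $z_n:=\prod_{i=1}^ny_1(x_i)$. Then $q_n(\bz)\ge(1-1/\gamma)^n>0$, so $\ARL(\bz)\ge\gamma$. Also $\E_\nu[z_n]=0$ for $n>\nu$, so $A_\nu(\bz)=q_\nu(\bz)$.

\subsection{Exact run length}

The function $h(\theta):=\sum_{n\ge0}\theta^nq_n(\bz)$ is continuous on $[0,1)$ and has $h(0)=1$. As $\theta\uparrow1$ it increases to $h(1)=\ARL(\bz)\in[\gamma,\infty]$. Hence $h(\theta)=\gamma$ for some $\theta\in(0,1]$. The process $y_n^\star:=\theta^nz_n$ belongs to $\mathcal Y$ and satisfies, for every $\nu$,
\[
\ARL(\by^\star)=\gamma,\qquad q_\nu(\by^\star)>0,\qquad
A_\nu(\by^\star)\le\theta^\nu A_\nu(\bz)\le r\,q_\nu(\by^\star).
\]
Lemma~\ref{lem:rep} turns it into an admissible rule $T_\gamma^\star$ with $\Einf[T_\gamma^\star]=\gamma$ and $\JP(T_\gamma^\star)\le r$. With the lower bound, this gives $r\le\VP(\gamma)\le\JP(T_\gamma^\star)\le r$. \qed

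\section{Proof of Corollary~\ref{cor:trunc}}\label{app:trunc}

The lower bound follows from $\Gamma_{N+1}\le\Gamma$ and Theorem~\ref{thm:main}. For the upper bound, put $\varepsilon:=\gamma(1-1/\gamma)^N$; the hypothesis $\varepsilon\le1$ forces $N\ge1$. Take $\by$ from Lemma~\ref{lem:cross} and set its coordinates with $n\ge N$ to zero. The resulting process $\bw$ lies in $\mathcal F_{\le r_\gamma}$ and has $\ARL(\bw)\ge\gamma-\varepsilon$.

As in \cite[proof of Theorem~5.3]{tajer}, we recover the lost run length by mixing with a delayed copy. Let $w'_0:=1$ and $w'_n(x_{1:n}):=w_{n-1}(x_{2:n})$. Then $\ARL(\bw')=\ARL(\bw)+1$ and $A_0(\bw')=A_0(\bw)+1$. For $\nu\ge1$ we have $q_\nu(\bw')=q_{\nu-1}(\bw)$ and $A_\nu(\bw')=A_{\nu-1}(\bw)$. Hence $(1-\varepsilon)\bw+\varepsilon\bw'$ lies in $\mathcal F_{\le r_\gamma+\varepsilon}$, has ARL at least $\gamma$, and vanishes from time $N+1$ on. Therefore $r_{\gamma,N+1}\le r_\gamma+\varepsilon=\VP(\gamma)+\varepsilon$. \qed

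\end{document}
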